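\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MST}{MST}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ed}{\varepsilon_d}

\begin{document}

\title{A central limit theorem for the traveling salesman problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60D05, Secondary 90C27}
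\keywords{traveling salesman problem, large dimensional vectors, Hoeffding projection, weak convergence}

\begin{abstract}
We study the length of the shortest tour through $N$ independent random points of $\mathbb R^d$. For Gaussian points we prove asymptotic normality as $\min\{N,d\}\to\infty$, with no condition linking $N$ and $d$, and show that the variance is asymptotic to $N\{1-(1-N^{-2/d})^{1/2}\}$. When $N\ge 2^d$, the error of the normal approximation is $O((\log d/d)^{1/2})$ uniformly in $N$. For uniform points in the cube, other product densities, and every $L_p$ distance with $1\le p<\infty$, we obtain a central limit theorem whenever $\log N=O(d)$. In each case the tour length is asymptotically a sum of independent terms, one for each point.
\end{abstract}

\maketitle

\section{Introduction}

The length of the shortest tour through a random sample has been a central example in geometric probability since the law of large numbers of Beardwood, Halton and Hammersley (1959); see Steele (1997) for a survey. Its fluctuations are much harder to describe, because moving one point can reroute the tour far away. Gaussian fluctuations were predicted by Cerf et al.\ (1997), and Chatterjee (2014a) lists the central limit theorem as an open problem.

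The planar case was recently settled by Su (2026), by an argument in which dimension two is critical. Limit theory has also been developed for random assignment with independent costs (Mordant, 2026) and for quadratic transport on the torus (Feng and Mordant, 2026; Feng, 2026). For tours in dimension three or more, we know of no distributional limit in any regime. Available results include concentration inequalities (Steele, 1997; D'Achille, Mattesini and Trevisan, 2026), lower bounds on the order of fluctuations (Chatterjee, 2019), and the first-order behavior of the mean in large dimensions (Rhee, 1992).

In this work we solve the problem in the high dimensional regime. Let $L$ be the length of the shortest tour through $N$ independent standard Gaussian vectors in $\mathbb R^d$. We prove that
\[
(2Nd)^{1/2}\Big(\frac{L}{EL}-1\Big)\stackrel{\mathcal D}{\to}\mathcal N(0,1)\qquad\text{as }\min\{N,d\}\to\infty .
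\]
The growth of $N$ relative to $d$ is arbitrary. In particular, $N$ may tend to infinity first, as in the classical problem. For the uniform law on the cube we prove a corresponding theorem for all sample sizes that are at most exponential in $d$. We do not prove convergence for a fixed $d\ge3$. There our result is a normal approximation for Gaussian points whose error is at most $C(\log d/d)^{1/2}$ for all large $N$.

The starting point is an idea of Boniece, Horv\'ath and Jacobs (2022) from change point analysis. They show that in high dimensions the $L_p$ distance between two observations has a nondegenerate Hoeffding projection, and that this projection governs their U-statistics as $\min\{N,d\}\to\infty$. The idea suits the traveling salesman problem because a tour meets each point in exactly two edges. If $\|\bX_i-\bX_j\|_p=\zeta_i+\zeta_j+y_{ij}$, then every tour has length $2\sum_i\zeta_i+\sum y_{ij}$, and only the last sum is optimized. Two difficulties arise. The tour uses atypical pairs, so the projection must be taken under a tilted law. Also, the optimized remainder is not a U-statistic, and orthogonality no longer bounds its variance.

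We bound that variance by Gaussian interpolation and the decorrelation of optimizers, following Chatterjee (2014b). This suffices when $\log N=O(d)$. For larger $N$ we add an argument based on exchanging the two ends of an edge, which controls the response of the tour to smooth deformations of the sample. It uses a maximal function estimate of Ambrosio, Bru\`e and Trevisan (2018). To locate the edge lengths we use the container method of Kleitman and Winston (1982), a coupling argument in the style of Marton (1986), and the intersection theorem of Frankl and Wilson (1981). Linearization of an optimal value was used for transport between distinct laws by del Barrio and Loubes (2019).

Section \ref{s:frame} introduces the model and the tilted projection, and Section \ref{s:results} states the results. Examples are given in Appendix \ref{a:ex}. Appendices \ref{a:prelim}--\ref{a:aux} contain the proofs.

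\section{Framework}\label{s:frame}

We write $\|\cdot\|_p$ for the $L_p$ norm on $\mathbb R^d$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the Hilbert--Schmidt norm. Let $\bX_i=(X_{i,1},\dots,X_{i,d})$, $1\le i\le N$, and
\[
L=\min_G\sum_{\{i,j\}\in G}\|\bX_i-\bX_j\|_p ,
\]
where $G$ ranges over the Hamiltonian cycles on $\{1,\dots,N\}$.

\begin{assumption}\label{as}
The $X_{i,k}$ are independent with a common law $\nu$, and either

(a) $\nu$ is a law on $[0,1]$ with a continuous, strictly positive density, and $1\le p<\infty$; or

(b) $\nu$ is standard normal and $p=2$.
\end{assumption}

The tilted law is a coupling $\pi_\beta$ of $\nu$ with itself, indexed by $\beta\ge0$. Its density with respect to $\nu\otimes\nu$ has the form
\begin{equation}\label{e:m}
m(x,y)=\exp\{\beta(a(x)+a(y)-|x-y|^p)\},\qquad \int m(x,y)\,\nu(dy)=1\ \text{ for all }x.
\end{equation}
In case (a), $\pi_\beta$ is the unique coupling that minimizes $\beta\int|x-y|^p\,d\pi+\KL(\pi|\nu\otimes\nu)$, where $\KL$ is relative entropy. For $\beta>0$ it has the form \eqref{e:m} with $a$ bounded; see Nutz and Wiesel (2023, Appendix A). The two potentials there can be taken equal by symmetry and uniqueness. In case (b), $\pi_\beta$ is the bivariate normal law of Example \ref{ex:gauss}. For $\beta=0$ we set $a(x)=\int|x-y|^p\nu(dy)$. With $\psi(x,y)=\partial_x|x-y|^p$, differentiation gives in all cases
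\begin{equation}\label{e:a'}
a'(x)=\int\psi(x,y)\,m(x,y)\,\nu(dy).
\end{equation}
Define
\[
D=\int|x-y|^p\,d\pi_\beta,\qquad I=I(\beta)=\int\log m\,d\pi_\beta,\qquad
\sigma^2=\Big(\frac2pD^{-1+1/p}\Big)^2\Var a(X_{1,1}).
\]
By Lemma \ref{l:range}, $\sigma^2>0$ and $I$ maps $[0,\infty)$ onto itself.

Choosing a neighbor among $N$ points conveys at most $\log N$ units of information. We therefore match $I(\beta)$ to $d^{-1}\log N$. Transport under such an information constraint is studied by Bai, Wu and \"Ozg\"ur (2020).

\section{Theoretical results}\label{s:results}

\subsection{Sample sizes at most exponential in the dimension}

\begin{theorem}\label{th1}
Let Assumption \ref{as} hold, and suppose that $\min\{N,d\}\to\infty$ and $d^{-1}\log N\to I(\beta)$. Then $EL\sim N(dD)^{1/p}$ and
\begin{equation}\label{e:th1}
\Var\Big(L-\frac2p(dD)^{-1+1/p}\sum_{i,k}a(X_{i,k})\Big)=o(Nd^{2/p-1}).
\end{equation}
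Consequently $\Var L\sim\sigma^2Nd^{2/p-1}$ and
\[
\frac{L-EL}{N^{1/2}d^{1/p-1/2}}\stackrel{\mathcal D}{\to}\mathcal N(0,\sigma^2).
\]
\end{theorem}

By passing to subsequences, we see that $(L-EL)/(\Var L)^{1/2}$ is asymptotically standard normal whenever $\min\{N,d\}\to\infty$ and $\log N=O(d)$.

\begin{Remark}\rm
If $\log N=o(d)$, then $\beta=0$, and $\sigma^2$ is exactly the limiting variance in Theorem 3.1 of Boniece, Horv\'ath and Jacobs (2022).
\end{Remark}

\subsection{Gaussian points and unrestricted sample sizes}

Put
\begin{equation}\label{e:par}
s=N^{-1/d},\quad \rho=(1-s^2)^{1/2},\quad \kappa=1-\rho,\quad r=(2\kappa d)^{1/2},\quad \ed=\Big(\frac{\log d}{d}\Big)^{1/2},
\end{equation}
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th2}
There are absolute constants $C$ and $d_0$ such that, under Assumption \ref{as}(b), for all $d\ge d_0$ and $N\ge2^d$,
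\begin{gather}
\Var\Big(L-\frac\kappa r\sum_i|\bX_i|^2\Big)\le C\ed N\kappa,\label{e:th2a}\\
\Big|\frac{EL}{Nr}-1\Big|+\Big|\frac{\Var L}{N\kappa}-1\Big|+\sup_x\Big|P\Big\{(2Nd)^{1/2}\Big(\frac L{EL}-1\Big)\le x\Big\}-\Phi(x)\Big|\le C\ed.\label{e:th2b}
\end{gather}
\end{theorem}

For fixed $d\ge d_0$, all limit points of $N^{2/d-1}\Var L$ therefore lie within $C\ed$ of $1/2$. The usual Efron--Stein estimate for this quantity is of order $d$. The two theorems together cover every relative growth rate of $N$ and $d$.

\begin{theorem}\label{th3}
Under Assumption \ref{as}(b), as $\min\{N,d\}\to\infty$, we have $EL\sim Nr$, $\Var L\sim N\kappa$, and
\[
(2Nd)^{1/2}\Big(\frac L{EL}-1\Big)\stackrel{\mathcal D}{\to}\mathcal N(0,1).
\]
\end{theorem}

\section{Conclusion}

In high dimensions the optimization determines the mean of the tour length and the tilt $\beta$, while the leading fluctuations come from a sum over single points. Two questions are left open. One is convergence in a fixed dimension $d\ge3$. The other is the cube with $\log N\gg d$, where we expect the projection to stop dominating once $N$ is large enough.

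\appendix

\section{Some examples}\label{a:ex}

\begin{example}[Uniform coordinates]\rm
Let $\nu$ be uniform on $[0,1]$ and $\log N=o(d)$. For $p=2$ we have $a(x)=(x-\frac12)^2+\frac1{12}$ and $D=\frac16$, so $\Var L\sim N/30$. For $p=1$ we have $a(x)=(x-\frac12)^2+\frac14$, so $\Var L\sim Nd/45$.
\end{example}

\begin{example}[Gaussian coordinates]\label{ex:gauss}\rm
The standard bivariate normal law with correlation $\rho\in[0,1)$ satisfies \eqref{e:m} with $\beta=\rho/\{2(1-\rho^2)\}$ and $a(x)=(1-\rho)x^2+\text{const}$. Here
\[
D=2(1-\rho),\qquad I=-\tfrac12\log(1-\rho^2),\qquad \sigma^2=1-\rho .
\]
The value of $\rho$ in \eqref{e:par} gives $I=d^{-1}\log N$.
\end{example}

\section{Preliminary lemmas}\label{a:prelim}

Constants $C,c>0$ do not depend on $N$ or $d$ and may vary between occurrences. We take $d$ sufficiently large throughout. Let $\mu=\nu^{\otimes d}$ and $M(\bx,\by)=\prod_km(x_k,y_k)$.

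From now on $G$ is an optimal tour, chosen uniformly at random if there are several. Let $Q$ be the conditional law of the sample given $\{1,2\}\in G$, and let $\ell=\|\bX_1-\bX_2\|_p$. By exchangeability, $P(\{1,2\}\in G)=2/(N-1)$ and $Q$ is invariant under swapping $\bX_1$ and $\bX_2$. Moreover,
\begin{equation}\label{e:Q}
Q\le NP,\qquad E\sum_{\{i,j\}\in G}f(\bX_i,\bX_j)=NE_Qf(\bX_1,\bX_2),\qquad E_Qh=Eh,
\end{equation}
for every symmetric $f$ and every function $h$ of the sample that is symmetric in $\bX_2,\dots,\bX_N$. The last identity holds because vertex $1$ always has two neighbors.

Write $X_{i,k}=\varphi(Z_{i,k})$, where the $Z_{i,k}$ are independent standard normal and $\varphi$ is increasing. The function $\omega=\varphi'\circ\varphi^{-1}$ is bounded, and in case (b) $\varphi$ is the identity. Gradients are taken with respect to $Z$, and $\nabla_i$ refers to the $i$th point. Almost surely, $\nabla L$ is the gradient of the length of any optimal tour.

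Let $P_t$ be the Ornstein--Uhlenbeck semigroup on $\mathbb R^{Nd}$, with generator $\cL=\sum_i\cL_i$. Let $Z'=e^{-t}Z+(1-e^{-2t})^{1/2}\widetilde Z$, where $\widetilde Z$ is an independent copy of $Z$. Primes on $\bX_i$ and $G$ refer to the sample built from $Z'$, with ties broken independently. For $R$ in the Gaussian Sobolev space, put $\cC(t)=E\langle\nabla R(Z),\nabla R(Z')\rangle$. If $R_j$ are the Hermite components of $R$, then $\cC(t)=\sum_{j\ge1} je^{-(j-1)t}ER_j^2$. Hence $\cC$ is nonnegative and nonincreasing, and
\begin{equation}\label{e:var}
\Var R=\int_0^{2T}e^{-t}\cC(t)\,dt+\Var(P_TR),\qquad 0<T\le\infty .
\end{equation}

We use the following results. In (T1)--(T4), $\gamma$ is a standard Gaussian measure, norms are those of $L^q(\gamma)$, and constants do not depend on the dimension.

\begin{itemize}
\item[(T1)] Let $\cU_\tau f(x)=\int f(\tau x+(1-\tau^2)^{1/2}\xi)\,\gamma(d\xi)$ with $f\ge0$. If $1<q'<q$ and $\tau^2\le(q'-1)/(q-1)$, then $\|\cU_\tau f\|_q\le\|f\|_{q'}$ (Nelson, 1973). If $q<q'<1$ and $\tau^2\le(1-q')/(1-q)$, then $\|\cU_\tau f\|_q\ge\|f\|_{q'}$ (Borell, 1982).
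\item[(T2)] Let $V:\mathbb R^d\to\mathbb R^d$ be a polynomial with mean zero, and put $\nabla^*V(\zeta)=\langle\zeta,V\rangle-\operatorname{div}V$. For $2\le q<\infty$, $\|V\|_q+\|\nabla^*V\|_q\le C_q\|\nabla V\|_q$ (Pisier, 1986, Theorem 2.2; Nualart, 2006, Proposition 1.5.8).
\item[(T3)] For $q>1$, $\|\sup_tP_t|f|\|_q\le C_q\|f\|_q$ (Stein, 1970).
\item[(T4)] There is a coupling of $\xi\sim\gamma$ and $\xi^*\sim\gamma(\cdot|U)$ with $E|\xi-\xi^*|^2\le2\log(1/\gamma(U))$ (Talagrand, 1996).
\item[(T5)] A family of $21$-element subsets of an $n$-element set, no two of which meet in exactly $10$ elements, has at most $\binom n{10}$ members (Frankl and Wilson, 1981, with the prime $11$).
\end{itemize}

The first lemma bounds $\cC(t)$ when the gradient is a sum of edge terms that are nearly centered under the tilted law.

\begin{lemma}\label{l:two}
Suppose that $\nabla_iR=\sum_{j:\{i,j\}\in G}u(\bX_i,\bX_j)$ and $E_Q|u(\bX_1,\bX_2)|^4\le C_0$. Let $v$ satisfy, for all $x$,
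\[
\int v(x,y)m(x,y)\,\nu(dy)=0,\qquad \int e^{v(x,y)^2/C_0}m(x,y)\,\nu(dy)\le2,
\]
and put $\bv(\bx,\by)=d^{-1/2}(v(x_k,y_k))_{k\le d}$. Let $\cG$ be a set of pairs on which $M\ge N/K$ and $|u-\bv|\le\epsilon\le1$. Let $J$ and $J'$ be uniformly chosen neighbors of $1$ in $G$ and $G'$. Then $\cC(0)\le CN$ and
\[
\cC(t)\le CN\big\{\epsilon+Q(\cG^c)^{1/2}+P(J=J')^{1/2}+Ke^{-c\epsilon^2d}\big\},
\]
where $Q(\cG^c)$ refers to the pair $(\bX_1,\bX_2)$, and $C,c$ depend only on $C_0$.
\end{lemma}

\begin{proof}
We have $\cC(t)=4NE\langle u(\bX_1,\bX_J),u(\bX_1',\bX'_{J'})\rangle$. Both pairs have the $Q$-law of $(\bX_1,\bX_2)$, which gives $\cC(0)\le CN$.

Under the probability density $M(\bX_1,\bX_2)M(\bX_1',\bX_3')$, the products $v(X_{1,k},X_{2,k})v(X'_{1,k},X'_{3,k})$, $k\le d$, are independent and uniformly subexponential. They are centered, because the two factors are conditionally independent and centered given $(X_{1,k},X'_{1,k})$. Since $M\ge N/K$ on $\cG$, Bernstein's inequality yields
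\[
P\big\{(\bX_1,\bX_2)\in\cG,\ (\bX_1',\bX_3')\in\cG,\ |\langle\bv(\bX_1,\bX_2),\bv(\bX_1',\bX_3')\rangle|>\epsilon\big\}\le2(K/N)^2e^{-c\epsilon^2d}.
\]
Let $\mathcal E$ be the event that $(\bX_1,\bX_J)$ and $(\bX_1',\bX'_{J'})$ lie in $\cG$ and their vectors $\bv$ have inner product at most $\epsilon$ in absolute value. A union bound over distinct values of $J,J'$ gives
\[
P(\mathcal E^c)\le P(J=J')+2Q(\cG^c)+2K^2e^{-c\epsilon^2d}.
\]
Write $u,u'$ for the two edge terms. On $\mathcal E$ we have $|\langle u,u'\rangle|\le\epsilon(2+|u|+|u'|)$. By H\"older's inequality, $\mathcal E^c$ contributes at most $CP(\mathcal E^c)^{1/2}$.
\end{proof}

Let $\Gamma$ be a measurable symmetric relation on $\mathbb R^d$, with neighborhoods $\Gamma(\bx)$. Write $\alpha(\Gamma)$ for the largest number of sample points no two of which are related.

\begin{lemma}\label{l:cont}
Let $h\ge1$. Suppose that $\mu(U)\le\delta$ whenever $\mu(\Gamma(\bx)\cap U)\le h/N$ for all $\bx\in U$. Then
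\[
E\alpha(\Gamma)\le N\{2\delta+(2+\log h)/h\}.
\]
\end{lemma}

\begin{proof}
For $S_0\subset\{1,\dots,N\}$ put
\[
U(S_0)=\mathbb R^d\setminus\bigcup_{i\in S_0}\Gamma(\bX_i),\qquad U'(S_0)=\{\bx\in U(S_0):\mu(\Gamma(\bx)\cap U(S_0))\le h/N\}.
\]
By hypothesis, $\mu(U'(S_0))\le\delta$. So the number $n(S_0)$ of indices $i\notin S_0$ with $\bX_i\in U'(S_0)$ satisfies $Ee^{n(S_0)}\le e^{2\delta N}$.

Let $S$ index pairwise unrelated points. Start with $S_0=\emptyset$, and keep adding an index $i\in S\setminus S_0$ with $\mu(\Gamma(\bX_i)\cap U(S_0))>h/N$ while one exists. Each step lowers $\mu(U(S_0))$ by more than $h/N$, so we stop with $|S_0|\le N/h$. All remaining points of $S$ then lie in $U'(S_0)$. Thus $\alpha(\Gamma)\le N/h+\max n(S_0)$, with the maximum over at most $(eh)^{N/h}$ sets. Jensen's inequality gives $E\max n(S_0)\le2\delta N+(N/h)\log(eh)$.
\end{proof}

We will use $\alpha(\Gamma)$ through the following \emph{joining procedure}. Suppose the sample is covered by more than $\alpha(\Gamma)$ disjoint paths, where single points count as paths. Choose one end of each path. Two of these ends are related, and we join them. Repeating this leaves at most $\alpha(\Gamma)$ paths.

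\begin{lemma}\label{l:edge1}
Under the hypotheses of Theorem \ref{th1}, $d^{-1/p}E_Q\ell\to D^{1/p}$, and in $Q$-probability
\[
\ell^p/d\to D,\qquad d^{-1}\log\{M(\bX_1,\bX_2)/N\}\to0 .
\]
For each $\epsilon>0$ there is $c>0$ such that, eventually, $Q\{\ell^p\le d(D-\epsilon)\}\le e^{-cd}$.
\end{lemma}

\begin{proof}
If $I=0$, then $M\equiv1$ and $N=e^{o(d)}$. The claims follow from Cram\'er's theorem, $Q\le NP$, and the bound $E_Q\ell^2\le4E\|\bX_1\|_p^2\le Cd^{2/p}$.

Let $I>0$, so that $\beta>0$. With $S_i=\sum_k\{a(X_{i,k})-Ea(X_{i,k})\}$ we have
\begin{equation}\label{e:logM}
\log M(\bX_1,\bX_2)=dI+\beta(dD-\ell^p+S_1+S_2).
\end{equation}
By \eqref{e:Q} and Cram\'er's theorem, $|S_1|+|S_2|\le\epsilon d/2$ outside a set of $Q$-measure $e^{-cd}$. If also $\ell^p\le d(D-\epsilon)$, then $M\ge e^{d(I+\beta\epsilon/2)}$. Since $EM=1$, this has $Q$-probability at most $Ne^{-d(I+\beta\epsilon/2)}$. The last claim follows.

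It remains to show that $\limsup d^{-1/p}E_Q\ell\le D^{1/p}$. Together with the lower bound this gives $d^{-1/p}\ell\to D^{1/p}$ in $L^1(Q)$, and \eqref{e:logM} then finishes the proof.

Fix $\epsilon,\delta>0$, and relate $\bx$ to $\by$ when $\|\bx-\by\|_p\le d^{1/p}(D^{1/p}+\epsilon)$. Choose $\theta>0$ so small that $\pi=(1-\theta)\pi_\beta+\theta\,\nu\otimes\nu$ satisfies $(\int|x-y|^pd\pi)^{1/p}<D^{1/p}+\epsilon$. By convexity, $\KL(\pi|\nu\otimes\nu)\le(1-\theta)I$.

Let $\mu(U)>\delta$ and $\mu_U=\mu(\cdot|U)$. Since $\varphi$ is Lipschitz, (T4) gives a Markov kernel that sends $\mu$ to $\mu_U$ with mean squared Euclidean displacement at most $C\log(1/\delta)$. Apply it independently to the two members of a pair with law $\pi^{\otimes d}$. The $L_p$ displacements are $o(d^{1/p})$ in probability, so the new pair is related with probability $1-o(1)$, uniformly in $U$. By data processing, its entropy relative to $\mu_U\otimes\mu_U$ is at most $d(1-\theta)I$. The inequality $P_1(\mathcal E)\log(1/P_2(\mathcal E))\le\KL(P_1|P_2)+\log2$ now gives
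\[
(\mu_U\otimes\mu_U)(\Gamma)\ge e^{-d(1-\theta)I-o(d)} .
\]
Hence, eventually, some $\bx\in U$ has $\mu(\Gamma(\bx)\cap U)>d/N$. Lemma \ref{l:cont} with $h=d$ yields $E\alpha(\Gamma)\le3\delta N$.

Apply the joining procedure to the $N$ single points and close the resulting paths into a tour. The closing edges have total length at most $2\{\alpha(\Gamma)\sum_i\|\bX_i\|_p^2\}^{1/2}$. Therefore $E_Q\ell=EL/N\le d^{1/p}(D^{1/p}+\epsilon+C\delta^{1/2})$.
\end{proof}

For the rest of this appendix we work in the setting of Theorem \ref{th2}. The density $m$ is that of Example \ref{ex:gauss} with $\rho$ from \eqref{e:par}, and all constants are absolute. Note that
\[
s\le\tfrac12,\qquad \tfrac12s^2\le\kappa\le\min\{s^2,\tfrac17\},\qquad s^2d\le r^2\le2s^2d .
\]
Call $\bx$ \emph{typical} if $\big||\bx|^2-d\big|\le10d\ed$. The other points have $\mu$-measure at most $2d^{-12}$. Define
\[
w(\bx)=\frac r4+\frac{\kappa|\bx|^2}{2r},\qquad \hat\ell(\bx,\by)=|\bx-\by|-w(\bx)-w(\by).
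\]
The formula for the bivariate normal density and $s^{-d}=N$ give
\begin{equation}\label{e:mehler}
\frac{2s^2}\rho\log\frac N{M(\bx,\by)}=|\bx-\by|^2-\kappa(|\bx|^2+|\by|^2)=(|\bx-\by|-r)^2+2r\hat\ell(\bx,\by).
\end{equation}

\begin{lemma}\label{l:edge2}
We have $E_Q\ell^4\le Cr^4$. There is an absolute constant $A\ge1$ such that
\[
\cG=\big\{(\bx,\by):\big||\bx-\by|-r\big|\le20\ed r,\ M(\bx,\by)\ge Nd^{-A}\big\}
\]
satisfies $Q(\cG^c)\le Cd^{-7}$.
\end{lemma}

\begin{proof}
Let $Y$ be as in Lemma \ref{l:mst}. If $n\ge1$ edges of $G$ are longer than $x$, delete them and apply that lemma. We get $nx\le CNrY(n/N)^{7/8}$, that is, $n/N\le(CrY/x)^8$. Hence $Q(\ell>x)\le C(r/x)^8$, which proves the moment bound.

Take $\Gamma$ and $A_0$ from Lemma \ref{l:fw}, and put $\eta=A_0\ed^2r$. Now let $n$ count the edges of $G$ with $\hat\ell>2\eta$. If $n\ge1$, delete them and apply the joining procedure. This adds at most $n$ edges, each with $\hat\ell\le\eta$. No vertex gains more edges than it lost, and $w\ge0$, so the total length falls by at least $n\eta$. Lemma \ref{l:mst} gives
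\[
n\eta\le CNrY\{\alpha(\Gamma)/N\}^{7/8}.
\]
By H\"older's inequality and Lemma \ref{l:fw},
\[
Q\{\hat\ell(\bX_1,\bX_2)>2\eta\}=En/N\le Cd\,(d^{-10})^{7/8}\le Cd^{-7}.
\]

We may therefore assume that $\hat\ell\le2\eta$ and that $\bX_1,\bX_2$ are typical. Then
\[
|\kappa(|\bX_1|^2+|\bX_2|^2)-r^2|\le10\ed r^2,
\]
so $\ell\le r+5\ed r+2\eta\le r(1+20\ed)$. If $\ell<r(1-20\ed)$, then \eqref{e:mehler} gives $M\ge Ne^{4d\ed}$. This has $Q$-probability at most $e^{-4d\ed}$, by $Q\le NP$ and Markov's inequality. In the remaining case, \eqref{e:mehler} gives $\log(N/M)\le(400+4A_0)\log d$.
\end{proof}

Put $R=L-(\kappa/r)\sum_i|\bX_i|^2$. Its gradient has the form required in Lemma \ref{l:two}, with
\begin{equation}\label{e:u}
u(\bx,\by)=\frac{\bx-\by}{|\bx-\by|}-\frac\kappa r\bx .
\end{equation}
The next lemma handles the last term of \eqref{e:var}, and is the step that removes all upper bounds on $N$.

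\begin{lemma}\label{l:long}
Let $q=16A$ and $T=4qs^2$. Then $\Var(P_TR)\le CNs^2\ed$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one edge.} Let $F$ be a polynomial on $\mathbb R^{Nd}$, symmetric in the $N$ points, with $E(\cL F)^2=N$. Put $\Psi=P_TF$, and write $F_{ij}=\nabla_i\nabla_jF$ and $\Psi_{ij}=\nabla_i\nabla_j\Psi$. In the Hermite expansion, each of $E|\nabla F|^2$, $E\|\nabla^2F\|^2$ and $\sum_iE(\cL_iF)^2$ is at most $E(\cL F)^2$. By symmetry,
\begin{equation}\label{e:norms}
E|\nabla_1F|^2\le1,\quad E\|\nabla\nabla_1F\|^2\le1,\quad E(\cL_1F)^2\le1,\quad E\|F_{12}\|^2\le\frac1{N-1}.
\end{equation}
The same bounds hold for $\Psi$. By \eqref{e:Q}, the first three also hold under $Q$.

Let $V=\nabla_1\Psi-\nabla_2\Psi$. Integration by parts and exchangeability give
\[
-E[(P_TR)\,\cL F]=E\langle\nabla R,\nabla\Psi\rangle=NE_Qg,
\]
where
\begin{equation}\label{e:g0}
g=\Big\langle\frac{\bX_1-\bX_2}\ell,V\Big\rangle-\frac\kappa r\big(\langle\bX_1,\nabla_1\Psi\rangle+\langle\bX_2,\nabla_2\Psi\rangle\big).
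\end{equation}
Multiples of the functions $\cL F$ are dense among the centered symmetric functions in $L^2$. So it suffices to prove that $E_Q|g|\le Cs\ed^{1/2}$.

\emph{Step 2: a cancellation.} Use the orthogonal coordinates
\[
z=(\bX_1-\bX_2)/\sqrt2,\qquad y=((\bX_1+\bX_2)/\sqrt2,\bX_3,\dots,\bX_N),
\]
and put $\zeta=\kappa^{-1/2}z$. Then $(\bX_1-\bX_2)/r=d^{-1/2}\zeta$ and $\nabla_\zeta=(\kappa/2)^{1/2}(\nabla_1-\nabla_2)$. Take $\nabla^*$ with respect to $\zeta$. Since $(\kappa/2d)^{1/2}=\kappa/r$, we obtain
\begin{equation}\label{e:g}
g=\Big(\frac1\ell-\frac1r\Big)\langle\bX_1-\bX_2,V\rangle+d^{-1/2}\nabla^*V+\frac\kappa r\big(\cL_1\Psi+\cL_2\Psi-2\tr\Psi_{12}\big).
\end{equation}

\emph{Step 3: the first two terms on $\cG$.} Under the density $M(\bX_1,\bX_2)$, the vector $\zeta$ is standard normal and independent of $y$. Swapping the first two points changes the sign of $\zeta$. Thus $V$ is odd in $\zeta$, and has conditional mean zero given $y$. Put
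\[
W=F_{11}+F_{22}-F_{12}-F_{21},\qquad B=(P_T\|W\|^2)^{1/2}.
\]
Then $\nabla_\zeta V=(\kappa/2)^{1/2}e^{-2T}P_TW$. If $W\equiv0$, then $V\equiv0$, so we may assume that $B>0$. We have
\[
B^2\le4P_T\|\nabla\nabla_1F\|^2+4P_T\|\nabla\nabla_2F\|^2 .
\]
The $i$th term on the right is symmetric in the points other than $\bX_i$. Hence $E_QB^2\le8$, by \eqref{e:Q} and \eqref{e:norms}.

Fix $y$, and let $b^2=\kappa e^{-2T}+1-e^{-2T}$ and $\tau=\kappa^{1/2}e^{-T}/b$. Then $\tau^2\le s^2/(2T)=1/(8q)$. Regard $W$ as a function of $(z,y)$, and for a standard normal vector $\xi$ define
\[
\phi(x)=\big\{E\|W(bx,\,e^{-T}y+(1-e^{-2T})^{1/2}\xi)\|^2\big\}^{1/2}.
\]
As functions of $\zeta$, we have $\|P_TW\|\le\cU_\tau\phi$ and $B^2=\cU_\tau(\phi^2)$. With norms taken in $\zeta$, (T2) and Nelson's inequality give
\[
\|V\|_q+\|\nabla^*V\|_q\le Cs\|\cU_\tau\phi\|_q\le Cs\|\phi\|_{3/2}.
\]
Borell's inequality gives
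\[
\|1/B\|_q=\|\cU_\tau(\phi^2)\|_{-q/2}^{-1/2}\le\|\phi^2\|_{3/4}^{-1/2}=\|\phi\|_{3/2}^{-1}.
\]
So $\Xi=(|V|+|\nabla^*V|)/(sB)$ satisfies $\|\Xi\|_{q/2}\le C$ for every $y$. On $\cG$ we have $dQ/dP\le N\le d^AM$, and hence $E_Q[\Xi^{q/2}1_\cG]\le Cd^A$. By the Cauchy--Schwarz inequality and $2A/q=1/8$,
\[
E_Q[(|V|+|\nabla^*V|)1_\cG]\le Csd^{1/8}.
\]
The first two terms of \eqref{e:g} therefore contribute at most $Cs\ed d^{1/8}\le Cs\ed^{1/2}$ on $\cG$.

\emph{Step 4: the last term on $\cG$.} We have $\kappa/r\le sd^{-1/2}$ and $E_Q|\cL_i\Psi|\le1$ for $i=1,2$. For the trace, let $\mathcal E=\{\ell^2\le2r^2\}\supset\cG$. Under the transition kernel $P_T$, the difference $\bX_1-\bX_2$ is normal with covariance $2(1-e^{-2T})$ times the identity. This factor is at least $6s^2$, because $T\ge3s^2$ and $s\le1/2$. A ball about the origin has the largest probability when the mean is zero, so
\[
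\sup P_T1_{\mathcal E}\le P(\chi_d^2\le2d/3)\le e^{-cd}.
\]
Using Jensen's inequality, the symmetry of $P_T$ and \eqref{e:norms}, we find
\[
E_Q[(\tr\Psi_{12})^21_\cG]\le Nd\,E\big[1_{\mathcal E}P_T\|F_{12}\|^2\big]\le2de^{-cd}.
\]
The last term of \eqref{e:g} thus contributes at most $Csd^{-1/2}$ on $\cG$.

\emph{Step 5: the complement of $\cG$.} Apply Lemma \ref{l:lusin} to $f=\nabla_1\Psi$, at the sample and at the sample with $\bX_1,\bX_2$ swapped. The two values of $f$ differ by $V$, so $|V|\le C\ell(f_1^*+f_2^*)$, where $f_1^*,f_2^*$ are the two values of $f^*$. The function $f^*$ is symmetric in $\bX_2,\dots,\bX_N$, so $E_Q(f_i^*)^2\le C$ by \eqref{e:Q} and \eqref{e:norms}. From \eqref{e:g0}, H\"older's inequality and Lemma \ref{l:edge2},
\[
E_Q[|g|1_{\cG^c}]\le C(r+s)\,Q(\cG^c)^{1/4}\le Csd^{-5/4}.
\]
Steps 3--5 give the bound required in Step 1.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{a:proofs}

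\noindent{\bf Proof of Theorem \ref{th1}.}
The mean is given by Lemma \ref{l:edge1}. Let $\lambda=p^{-1}(dD)^{-1+1/p}$ and
\[
R=\frac{L-2\lambda\sum_{i,k}a(X_{i,k})}{\lambda d^{1/2}} .
\]
We must show that $\Var R=o(N)$. The gradient of $R$ has the form in Lemma \ref{l:two} with $u=u^{(1)}-u^{(2)}$, where
\[
u^{(1)}_k=d^{-1/2}\Big(\frac{dD}{\|\bx-\by\|_p^p}\Big)^{1-1/p}\omega(x_k)\psi(x_k,y_k),\qquad u^{(2)}_k=d^{-1/2}\omega(x_k)a'(x_k).
\]
In case (b), $|u^{(1)}|$ is constant. In case (a), $|u^{(1)}|\le C$ when $\ell^p\ge dD/2$. Also $|u^{(1)}|\le Cd$ always, since the partial derivatives of $\|\cdot\|_p$ are bounded by one. Lemma \ref{l:edge1} and \eqref{e:Q} thus give $E_Q|u^{(1)}|^4+E_Q|u^{(2)}|^4\le C$.

Take $v(x,y)=\omega(x)\{\psi(x,y)-a'(x)\}$. It is bounded in case (a) and equals $2(\rho x-y)$ in case (b), with $\rho$ as in Example \ref{ex:gauss}. By \eqref{e:a'} it satisfies the conditions of Lemma \ref{l:two}. Moreover,
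\[
u-\bv=\big\{1-(\ell^p/(dD))^{1-1/p}\big\}u^{(1)}\to0\quad\text{in $Q$-probability}.
\]
Fix $\epsilon\in(0,1)$ and put $K=e^{c\epsilon^2d/2}$, with $c$ from Lemma \ref{l:two}. By Lemma \ref{l:edge1}, the set $\cG=\{M\ge N/K,\ |u-\bv|\le\epsilon\}$ has $Q(\cG^c)\to0$.

Finally, let $f(Z)=P(\{1,2\}\in G\,|\,Z)\in[0,1]$. For fixed $t>0$, Nelson's inequality gives
\[
P(J=J')=\frac{N-1}4\|P_{t/2}f\|_2^2\le\frac{N-1}4\Big(\frac2{N-1}\Big)^{2/(1+e^{-t})}\to0 .
\]
Since $\epsilon$ is arbitrary, Lemma \ref{l:two} shows that $\cC(t)/N\to0$ for each $t>0$, while $\cC(t)\le CN$. Dominated convergence in \eqref{e:var} with $T=\infty$ proves \eqref{e:th1}. The sum in \eqref{e:th1}, with its coefficient, has variance $\sigma^2Nd^{2/p-1}$. The classical central limit theorem completes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
Let $R$, $u$ and $\cG$ be as in \eqref{e:u} and Lemma \ref{l:edge2}. We have $E_Q|u|^4\le C$. Take $v(x,y)=(\rho x-y)/(2\kappa)^{1/2}$. Under $m(x,y)\nu(dy)$ it is centered normal with variance at most one, and $|u-\bv|=|1-\ell/r|\le20\ed$ on $\cG$.

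We bound $P(J=J')$ at $t=t_1=300s^2\ed$. Write
\[
\bX_1'-\bX_J'=e^{-t}(\bX_1-\bX_J)+\{2(1-e^{-2t})\}^{1/2}\xi ,
\]
where $\xi$ is standard normal and independent of the original sample and of $J$. Except with probability $Cd^{-7}$, we have $(\bX_1,\bX_J)\in\cG$ and $|\xi|^2\ge2d/3$, and the component of $\xi$ along $\bX_1-\bX_J$ is at most $d^{1/8}$ in absolute value. Since $3t\le2(1-e^{-2t})\le4t$ and $2t\le150\ed$, on this event
\[
|\bX_1'-\bX_J'|^2\ge(1-150\ed)(1-40\ed)r^2+2td-8t^{1/2}rd^{1/8}\ge(1+100\ed)r^2 .
\]
Here we used $2td\ge300\ed r^2$ and $t^{1/2}d^{1/8}=o(\ed r)$. Thus $(\bX_1',\bX_J')\notin\cG$. But $(\bX_1',\bX'_{J'})\in\cG$ except with probability $Cd^{-7}$, so $P(J=J')\le Cd^{-7}$.

Apply Lemma \ref{l:two} with $K=d^A$ and $\epsilon$ a large constant multiple of $\ed$. It gives $\cC(t_1)\le CN\ed$ and $\cC(0)\le CN$. By monotonicity of $\cC$, \eqref{e:var} and Lemma \ref{l:long},
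\[
\Var R\le CN(t_1+T\ed+s^2\ed)\le CN\kappa\ed .
\]
This is \eqref{e:th2a}. Lemma \ref{l:edge2} also gives $EL=NE_Q\ell=Nr(1+O(\ed))$.

For the rest of \eqref{e:th2b}, put $S^2=\sum_i|\bX_i|^2$, $\Theta=L/S$ and $n=2Nd$. Since $L$ is homogeneous of degree one, $S$ and $\Theta$ are independent. With $\xi_1=n^{1/2}(S/ES-1)$ and $\xi_2=n^{1/2}(\Theta/E\Theta-1)$,
\begin{equation}\label{e:prod}
n^{1/2}(L/EL-1)=\xi_1+\xi_2+n^{-1/2}\xi_1\xi_2 .
\end{equation}
The variable $S$ has a chi distribution. Hence $E\xi_1^2=1+O(1/n)$, and by the Berry--Esseen theorem for $S^2$ the distribution function of $\xi_1$ is within $Cn^{-1/2}$ of $\Phi$. As $L-R$ is a function of $S$,
\[
Nd\,\Var\Theta=E\Var(L|S)\le\Var R,\qquad Nd\,(E\Theta)^2\ge(EL)^2 .
\]
Therefore $E\xi_2^2\le n\Var R/(EL)^2\le C\ed$, and \eqref{e:prod} gives $\Var L=n^{-1}(EL)^2(1+O(\ed))=N\kappa(1+O(\ed))$.

Since $E\xi_2=0$, Taylor's formula gives $|E\Phi(x-\xi_2)-\Phi(x)|\le CE\xi_2^2$. By independence, the distribution function of $\xi_1+\xi_2$ is within $C\ed$ of $\Phi$. The last term of \eqref{e:prod} exceeds $\ed$ in absolute value with probability at most $C/(n\ed)\le C\ed$. This proves \eqref{e:th2b}.\qed

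\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Every sequence with $\min\{N,d\}\to\infty$ has a subsequence along which either $N\ge2^d$, or $d^{-1}\log N$ converges to a point of $[0,\log2]$. In the first case apply Theorem \ref{th2}. In the second apply Theorem \ref{th1} and Example \ref{ex:gauss}, which give $\kappa\to\sigma^2=D/2$.\qed

\section{Auxiliary lemmas}\label{a:aux}

\begin{lemma}\label{l:range}
Under Assumption \ref{as}, $D>0$, $\sigma^2>0$, and $I$ maps $[0,\infty)$ onto itself.
\end{lemma}

\begin{proof}
Case (b) is Example \ref{ex:gauss}. In case (a), $D>0$ because $\pi_\beta$ has a density. By \eqref{e:a'}, $a$ is continuously differentiable with $a'(0)<0$, so $\sigma^2>0$.

The minimum value $\beta D+I$ is Lipschitz in $\beta$. By weak compactness, lower semicontinuity of entropy and uniqueness of the minimizer, $\pi_\beta$ is weakly continuous in $\beta$. Thus $D$ and $I$ are continuous, and $I(0)=0$.

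A coupling that draws both coordinates independently from one cell of a fine partition has finite entropy and arbitrarily small cost. Comparison with it shows that $D\to0$ as $\beta\to\infty$. So $\pi_\beta$ tends to the diagonal coupling, which is singular, and lower semicontinuity gives $I\to\infty$.
\end{proof}

The next two lemmas are in the setting of Theorem \ref{th2}.

\begin{lemma}\label{l:mst}
There is a random variable $Y$ with $EY^8\le C$ such that, for every cover of the sample by at most $n$ disjoint paths,
\[
L\le(\text{total length of the paths})+CNrY(n/N)^{7/8}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of ends of the paths, and let $\MST(S)$ be the length of its minimal spanning tree. Add this tree to the paths. All vertices of odd degree lie in $S$, and doubling a suitable set of tree edges makes every degree even. Shortcutting an Euler circuit shows that $L$ exceeds the length of the paths by at most $2\MST(S)$.

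By comparing volumes, any $k\ge2$ points in a ball of radius $x$ include two at distance at most $4xk^{-1/d}$. Removing points one at a time, we see that they have a spanning tree of length at most $8xk^{1-1/d}$.

Let $N_j$ count the sample points, and $k_j$ the points of $S$, in the shell $(j-1)d^{1/2}\le|\bx|<jd^{1/2}$. Linking each shell that meets $S$ to the previous such shell gives, for $d\ge16$,
\[
\MST(S)\le10d^{1/2}\sum_jjk_j^{1-1/d}\le10Nr(2n/N)^{7/8}Y,\qquad Y=\sum_jj(N_j/N)^{1/16}.
\]
Finally, $(EY^{16})^{1/16}\le\sum_jjP\{|\bX_1|\ge(j-1)d^{1/2}\}^{1/16}\le C$.
\end{proof}

\begin{lemma}\label{l:fw}
There are an absolute constant $A_0\ge1$ and a symmetric relation $\Gamma$ such that $\hat\ell\le A_0\ed^2r$ on related pairs and $E\alpha(\Gamma)\le CNd^{-10}$.
\end{lemma}

\begin{proof}
Divide the range of typical radii into intervals with lengths in $[s/2,s]$. Put $\kappa'=\kappa(1+A_0\ed^2)$. Relate two typical points when their radii lie in the same interval and the cosine of their angle is at least $1-\kappa'$. For such points $|\bx-\by|^2\le s^2+\kappa'(|\bx|^2+|\by|^2)$. By \eqref{e:mehler},
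\[
2r\hat\ell\le s^2+\tfrac32A_0\ed^2r^2\le2A_0\ed^2r^2 .
\]

The density of $|\bX_1|$ is at least $c$ at its mode. Typical radii lie within $C(\log d)^{1/2}$ of the mode, and on their range the second derivative of the log density is at least $-3$. So the density is at least $d^{-C_1}$ there, with $C_1$ independent of $A_0$. By projection onto a hyperplane, a spherical cap with cosine $1-\kappa'$ has normalized area at least $(2d)^{-1}\{\kappa'(2-\kappa')\}^{(d-1)/2}$. Also $\kappa'(2-\kappa')\ge s^2(1+A_0\ed^2/2)$. Thus for typical $\bx$,
\begin{equation}\label{e:deg}
\mu(\Gamma(\bx))\ge\tfrac14s^dd^{A_0/5-C_1-1}\ge d^{43}/N,
\end{equation}
where the last inequality fixes $A_0$.

Next we build a random finite configuration. Treat the atypical radii as one more class, and choose a class with its probability under the law of $|\bX_1|$. For each $21$-element subset $S$ of $\{1,\dots,d-1\}$, draw a radius $\varrho_S$ independently from that law conditioned on the class. Independently, let $O$ be a uniform orthogonal matrix, and let $\vartheta$ have the law of the cosine of the angle between $\bX_1$ and $\bX_2$, conditioned to be at least $1-\kappa'$. With $\theta=21(1-\vartheta)/11\in[0,1]$ and the standard basis $e_1,\dots,e_d$, put
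\[
\mathbf Y_S=\varrho_S\,O\Big\{(1-\theta)^{1/2}e_d+(\theta/21)^{1/2}\sum_{k\in S}e_k\Big\}.
\]
Each $\mathbf Y_S$ has law $\mu$. If $|S\cap S'|=10$, the angle between $\mathbf Y_S$ and $\mathbf Y_{S'}$ has cosine $\vartheta$. Hence, given a typical value $\mathbf Y_S=\bx$, the point $\mathbf Y_{S'}$ has law $\mu(\cdot|\Gamma(\bx))$.

Let $U$ be a set of typical points with $\mu(\Gamma(\bx)\cap U)\le d^{11}/N$ for all $\bx\in U$. By \eqref{e:deg}, $P(\mathbf Y_S\in U,\mathbf Y_{S'}\in U)\le d^{-32}$ whenever $|S\cap S'|=10$. By (T5), the number of $S$ with $\mathbf Y_S\in U$ is at most $\binom{d-1}{10}$ plus the number of such pairs with both points in $U$. Taking expectations,
\[
\binom{d-1}{21}\mu(U)\le\binom{d-1}{10}+\binom{d-1}{21}^2d^{-32},
\]
so $\mu(U)\le Cd^{-11}$. Atypical points add at most $2d^{-12}$. Lemma \ref{l:cont} with $h=d^{11}$ finishes the proof.
\end{proof}

The last lemma is a form of the estimate of Ambrosio, Bru\`e and Trevisan (2018). We include their argument because we need the symmetry of the majorant.

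\begin{lemma}\label{l:lusin}
For a polynomial $f:\mathbb R^{Nd}\to\mathbb R^d$, put $h=(-\cL)^{1/2}f$ and
\[
f^*=\sup_t\big(P_t\|\nabla f\|^{3/2}\big)^{2/3}+\sup_tP_t|h| .
\]
Then $E(f^*)^2\le CE\|\nabla f\|^2$ and $|f(x)-f(y)|\le C|x-y|\{f^*(x)+f^*(y)\}$ for all $x,y$, with an absolute constant $C$. If $f$ is invariant under a permutation of the points, so is $f^*$.
\end{lemma}

\begin{proof}
The moment bound follows from (T3) and $E|h|^2=E\|\nabla f\|^2$. The invariance is clear from the definition.

Let $t=|x-y|^2$. From $f-Ef=\pi^{-1/2}\int_0^\infty\tau^{-1/2}P_\tau h\,d\tau$ we get, pointwise,
\[
|P_tf-f|\le f^*\int_0^\infty\big|(\tau-t)^{-1/2}1_{\{\tau>t\}}-\tau^{-1/2}\big|\,d\tau=4t^{1/2}f^*.
\]
Let $x'$ lie on the segment from $x$ to $y$. The kernel of $P_t$ at $x'$ is a shift of the kernel at $x$, and the standardized shift has squared length at most $t/(e^{2t}-1)\le1/2$. Their likelihood ratio therefore has $L^3$ norm at most $e^{1/2}$. By H\"older's inequality,
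\[
\|\nabla P_tf(x')\|\le P_t\|\nabla f\|(x')\le e^{1/2}f^*(x).
\]
Integrating along the segment and using the first estimate at $x$ and $y$ proves the claim.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{} Ambrosio, L., Bru\`e, E. and Trevisan, D. (2018). Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces. \emph{Adv. Math.} 339, 426--452.
\bibitem{} Bai, Y., Wu, X. and \"Ozg\"ur, A. (2020). Information constrained optimal transport: from Talagrand, to Marton, to Cover. arXiv:2008.10249.
\bibitem{} Beardwood, J., Halton, J. H. and Hammersley, J. M. (1959). The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.} 55, 299--327.
\bibitem{} Boniece, B. C., Horv\'ath, L. and Jacobs, P. M. (2022). Change point detection in high dimensional data with U-statistics. arXiv:2207.08933.
\bibitem{} Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 225--234.
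\bibitem{} Cerf, N. J., Boutet de Monvel, J., Bohigas, O., Martin, O. C. and Percus, A. G. (1997). The random link approximation for the Euclidean traveling salesman problem. \emph{J. Phys. I France} 7, 117--136.
\bibitem{} Chatterjee, S. (2014a). A short survey of Stein's method. \emph{Proc. ICM 2014}; arXiv:1404.1392.
\bibitem{} Chatterjee, S. (2014b). \emph{Superconcentration and Related Topics}. Springer.
\bibitem{} Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} 47, 2140--2171.
\bibitem{} D'Achille, M., Mattesini, F. and Trevisan, D. (2026). Concentration for random Euclidean combinatorial optimization. arXiv:2602.21851.
\bibitem{} del Barrio, E. and Loubes, J.-M. (2019). Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47, 926--951.
\bibitem{} Feng, S. (2026). Fluctuations of the quadratic matching cost on the flat torus: dimensions five and higher. arXiv:2610.14304.
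\bibitem{} Feng, S. and Mordant, G. (2026). Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four. arXiv:2609.26597.
\bibitem{} Frankl, P. and Wilson, R. M. (1981). Intersection theorems with geometric consequences. \emph{Combinatorica} 1, 357--368.
\bibitem{} Kleitman, D. J. and Winston, K. J. (1982). On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 167--172.
\bibitem{} Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 445--446.
\bibitem{} Mordant, G. (2026). A central limit theorem for the random assignment problem. arXiv:2608.05123.
\bibitem{} Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.
\bibitem{} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.
\bibitem{} Nutz, M. and Wiesel, J. (2023). Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm. \emph{Ann. Probab.} 51, 699--722.
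\bibitem{} Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} 1206, 167--241.
\bibitem{} Rhee, W. T. (1992). On the travelling salesperson problem in many dimensions. \emph{Random Structures Algorithms} 3, 227--233.
\bibitem{} Steele, J. M. (1997). \emph{Probability Theory and Combinatorial Optimization}. SIAM.
\bibitem{} Stein, E. M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.
\bibitem{} Su, Z.-Y. (2026). A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.
\bibitem{} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 587--600.
\end{thebibliography}

\end{document}
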